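\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\In}{In}

\begin{document}

\title{Cohomological rigidity for smooth Schubert varieties of simply-laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

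\begin{abstract}
Richmond and Slofstra asked whether the integral cohomology ring of a smooth
Schubert variety determines its diffeomorphism type. We show that in full flag
varieties of types $A$, $D$ and $E$ it determines the variety itself, up to
algebraic isomorphism. No Schubert basis, ample class or characteristic class
has to be specified. Under a mild combinatorial condition we also describe all
isomorphisms between the cohomology rings, and show that they come from
diffeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

The cohomology ring of a Schubert variety has a distinguished basis, and much
of the geometry of the variety is recorded in how the basis elements multiply.
Richmond and Slofstra \cite{RS21} proved that, in full flag varieties, the ring
together with this basis is a complete isomorphism invariant. The basis is not
a topological invariant, however, and they asked what survives when it is
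forgotten: if two smooth Schubert varieties have isomorphic integral cohomology
rings, must they be diffeomorphic?

Positive answers are known for special families. Develin, Martin and Reiner
\cite{DMR} showed that the ring determines Ding's partition varieties, the type
$A$ Schubert varieties of $312$-avoiding permutations, up to isomorphism. Lee,
Masuda and Park \cite{LMP} proved the same for toric Schubert varieties of
simply-laced type. Toric Schubert varieties in full flag varieties of any type
are Bott manifolds, which are cohomologically rigid by a theorem of Choi, Hwang
and Jang \cite{CHJ}. Work on the isomorphism problem in partial flag varieties
\cite{RTX,Chen} goes in another direction. In this paper we answer the question
for all smooth Schubert varieties in full flag varieties of simply-laced finite
type.

To state the result, let $G$ be a complex semisimple group whose Dynkin diagram
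is a disjoint union of diagrams of types $A$, $D$ and $E$. Let $W$ be its Weyl
group. We identify the set $S$ of simple reflections with the vertices of the
diagram. Each $w\in W$ indexes a Schubert variety $X(w)$ in the full flag
variety of $G$, which we call \textbf{of type $ADE$}. It depends only on $w$
and on the subdiagram $S(w)=\{s\in S: s\le w\}$, where $\le$ is Bruhat order.
In this setting, $w\in W$ and $w'\in W'$ are \textbf{Cartan equivalent} in the
sense of \cite{RS21} if some isomorphism of diagrams $S(w)\to S(w')$ takes $w$
to $w'$.

\begin{thm}\label{T:main}
Let $X(w)$ and $X(w')$ be Schubert varieties of type $ADE$, possibly for
different groups, and suppose that $X(w)$ is smooth. The following are
equivalent.
\begin{enumerate}
\item The elements $w$ and $w'$ are Cartan equivalent.
\item The varieties $X(w)$ and $X(w')$ are isomorphic.
\item The graded rings $H^*(X(w);\Z)$ and $H^*(X(w');\Z)$ are isomorphic.
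\item There is an isomorphism of graded rings
$H^*(X(w);\Q)\to H^*(X(w');\Q)$ which identifies the lattices $H^2(-;\Z)$.
\end{enumerate}
\end{thm}

Both restrictions on the type are needed for (3) to imply (2).

\begin{example}
The Hirzebruch surfaces $\Sigma_0$ and $\Sigma_2$ are diffeomorphic, and are
Schubert varieties of types $A_1\times A_1$ and $B_2$. In the simply-laced
affine type $\tilde A_2$, the variety $X(s_0s_1s_2s_1)$ is the flag bundle of
$\mcO(1)\oplus\mcO\oplus\mcO(-1)$ over $\mbP^1$. It is diffeomorphic to
$\mbP^1\times\mathrm{Fl}(\C^3)$, but by \cite{RS21} not isomorphic to it.
\end{example}

The proof also describes the ring isomorphisms. For adjacent $s,t\in S(w)$,
draw an \textbf{arrow} $s\to t$ if $ts\not\le w$. The \textbf{blocks} of $w$
are the connected components that remain when the arrows are deleted from
$S(w)$. An arrow $r\to t$ is \textbf{simple} if $\{t\}$ is a block and no other
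arrow points to $t$. Let $D_L(w)$ and $D_R(w)$ be the descent sets of $w$. If we
write the flag variety as a compact group modulo a maximal torus, then
$W_{D_R(w)}$ acts on $X(w)$ by right multiplication.

\begin{thm}\label{T:aut}
Let $X(w)$ and $X(w')$ be smooth of type $ADE$, and suppose that $w$ has no
simple arrow. Then every graded isomorphism between their integral cohomology
rings is induced by a diffeomorphism. This diffeomorphism can be taken to be
the composite of an element of $W_{D_R(w)}$, complex conjugation on the factors
given by some connected components of $S(w)$, and a Cartan equivalence.
\end{thm}

For the flag variety itself, compare \cite{Papadima}. We do not settle the
question of \cite{RS21} in types $B$, $C$, $F$, $G$ or in infinite type, and we
do not treat singular varieties.

The difficulty is that a ring isomorphism need not carry any ample class to an
ample class, so that the positivity of Schubert calculus cannot be transported
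along it. We study relations instead. The quadratic relations reduce the
problem to the case where the isomorphism is an element of $W$. The relations
of lowest degree force this element to fix a fundamental weight up to sign. We
then use the twisting of the corresponding fibration to show that it fixes one
more weight at a time.

\subsection{Examples and applications of the main theorems}

\begin{cor}
For smooth Schubert varieties of type $ADE$, the relations of homotopy
equivalence, homeomorphism, diffeomorphism, deformation equivalence and
isomorphism coincide.
\end{cor}

For instance, $X(w)$ and $X(w^{-1})$ always have the same Betti numbers. If they
are smooth of type $ADE$, they are homotopy equivalent only when an
automorphism of $S(w)$ inverts $w$.

\begin{example}\label{Ex:D4}
In type $D_4$, with central vertex $2$, let $w=s_2s_1s_2s_3s_2s_4s_2$. Then
$X(w)$ is smooth, $w$ has no arrows, and $D_R(w)=\{s_2,s_4\}$. By Theorem
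\ref{T:aut}, the group of graded automorphisms of $H^*(X(w);\Z)$ is
$\mathfrak S_3\times\Z/2$.
\end{example}

\begin{example}\label{Ex:swap}
Simple arrows can produce further automorphisms. The surface
$X(s_1s_2)=\Sigma_1$ in type $A_2$ has cohomology ring
$\Z[\om_1,\om_2]/(\om_1^2,\ \om_2^2-\om_1\om_2)$. One of its automorphisms fixes
$\om_2$ and exchanges $\om_1$ with $2\om_2-\om_1$.
\end{example}

\subsection{Outline of paper}
Section \ref{S:comb} describes the Bruhat interval below a smooth element by
forbidding paths in the Dynkin diagram. Section \ref{S:paths} studies how $W$
acts on the Schubert classes of such paths. Section \ref{S:weyl} determines the
elements of $W$ that induce ring isomorphisms. Section \ref{S:quad} reduces
arbitrary isomorphisms to these and proves both theorems. We refer to
\cite{BB} for Bruhat order, and to \cite{BGG,Manivel} for Schubert classes.

\section{Combinatorics of smooth elements}\label{S:comb}

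From now on we assume that $S(w)=S$. Let $\Phi$ be the root system, with all
roots of squared length $2$. Write $\alpha_s$ and $\om_s$ for the simple roots
and fundamental weights, and $P$ for the weight lattice. For $K\subseteq S$ we
have the subsystem $\Phi_K$, its Weyl group $W_K$, and the set $W^K$ of minimal
representatives of $W/W_K$. Vertices are numbered as in Bourbaki.

A \textbf{$d$-path} is a sequence $p=(p_1,\dots,p_d)$ of distinct vertices in
which consecutive terms are adjacent. We identify it with
$p_1\cdots p_d\in W$, which has only one reduced word. We write $p^\flat$ for
$p$ without its last vertex, and $p^\sharp$ for $p$ without its first vertex.

\begin{lemma}\label{L:walk}
If $D_R(v)=\{s\}$ and $t\le v$, then $v$ lies above the path from $t$ to $s$.
\end{lemma}
\begin{proof}
In a reduced word for $v$, each letter but the last is followed, somewhere to
its right, by an adjacent letter. Hence some subword is a walk from $t$ to $s$.
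In a forest, such a walk contains the path as a subword.
\end{proof}

\begin{defn}
Two paths \textbf{collide} if their vertices all lie on one path of the diagram
and they run over some edge in opposite directions. A set of paths is
\textbf{tame} if no two of them collide, and $S$ has a total order in which the
last vertex of each path is smaller than its other vertices.
\end{defn}

\begin{prop}\label{P:forbidden}
If $X(w)$ is smooth, then the minimal elements of $\{v\in W: v\not\le w\}$ form
a tame set of paths.
\end{prop}

We call them the \textbf{forbidden paths} of $w$. In type $A$ they express the
inclusion conditions of Gasharov and Reiner \cite{GR}. Minimal non-elements
were used to present the cohomology of general Schubert varieties in
\cite{RWY}. In Example \ref{Ex:D4} the forbidden paths are $(3,2,1)$, $(4,2,1)$
and $(4,2,3)$.

\begin{proof}
We use induction on $|S|$, the case $|S|\le1$ being trivial. By
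\cite[Theorems 3.3, 3.6, 3.8 and Proposition 4.2]{RS16}, there are
$s\in K\subseteq S$ and a reduced factorization $w=vu$ with the following
properties. The element $v$ is the maximum of $W_K\cap W^{S\setminus s}$, the
element $u$ has support $S\setminus s$, the variety $X(u)$ is smooth, and
$K\setminus s\subseteq D_L(u)$. Write $y\in W$ as $y_1y_2$ with
$y_1\in W^{S\setminus s}$ and $y_2\in W_{S\setminus s}$. Then $y\le w$ if and
only if $y\in W_KW_{S\setminus s}$ and $y_2\le u$.

Call a path \emph{new} if it ends at $s$ and its first vertex is its only
vertex outside $K$. A new path is the minimal element of a nontrivial
$(W_K,W_{S\setminus s})$ double coset, so it is not below $w$. Conversely, the
minimal element of a nontrivial double coset has $s$ as its only right descent
and has a left descent outside $K$. By Lemma \ref{L:walk} it lies above a new
path. Hence $y\not\le w$ if and only if $y$ lies above a new path or above a
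forbidden path of $u$.

We extend the order by making $s$ smallest. New paths all run towards $s$, so
they do not collide with each other. Suppose that a forbidden path $q$ of $u$
collides with a new path. Since $q$ runs away from $s$ along a common line and
does not contain $s$, it starts at a vertex of $K\setminus s\subseteq D_L(u)$.
Then $q^\sharp\le u$ implies $q\le u$, a contradiction.
\end{proof}

By the lifting property, $s\notin D_R(w)$ if and only if some forbidden path
ends at $s$. The forbidden $2$-paths are the $(t,s)$ for arrows $s\to t$. We
call $s$ the \textbf{tail} of such an arrow.

\section{Path classes and Weyl chambers}\label{S:paths}

In this section and the next, $\Phi$ is irreducible. Let $H$ be the quotient of
$\Sym(P\otimes\Q)$ by the $W$-invariants of positive degree. This is the
rational cohomology of the flag variety, with degrees halved. It has the
Schubert basis $\{\xi_v\}$, in which $\xi_s=\om_s$, and
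\[
H^*(X(w);\Q)=H/I_w,\qquad I_w=\Span\{\xi_v: v\not\le w\}.
\]
For a set $\mcF$ of paths, let $I(\mcF)$ be spanned by the $\xi_v$ with $v$
above a member of $\mcF$. Primes will indicate objects defined using a second
base of $\Phi$. The goal of the section is the following statement.

\begin{prop}\label{P:weight}
Let $\mcF$ and $\mcF'$ be nonempty tame sets of paths for two bases of $\Phi$,
each path having at least three vertices. If $I(\mcF)=I'(\mcF')$, then some
shortest member of $\mcF$ ends at a vertex $s$ such that $\om_s=\pm\om'_j$ for
some $j$.
\end{prop}

We recall some standard facts. The operator $\pd_\beta=(1-s_\beta)/\beta$ acts
on $H$, and its kernel is the fixed space of $s_\beta$. For simple roots,
$\pd_s\xi_v$ is $\xi_{vs}$ if $vs<v$, and is zero otherwise. Chevalley's formula
says that $\lambda\xi_v=\sum(\lambda,\beta)\xi_{vs_\beta}$, summed over the
positive roots $\beta$ such that $vs_\beta$ covers $v$. The longest element
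acts by $w_0\xi_v=(-1)^{\ell(v)}\xi_{w_0vw_0}$. If $H_K$ is the ring attached to
$K\subseteq S$, then orthogonal projection induces a $W_K$-equivariant
restriction map $H\to H_K$. It sends $\xi_v$ to $\xi_v$ if $v\in W_K$, and to
zero otherwise.

We call $\xi_p$ a \textbf{path class}. If $p$ ends at $s$, its \textbf{weight}
is $\om_s$. The span of the path classes is stable under every $\pd_s$, and it
is killed by
\begin{equation}\label{E:tests}
\pd_s\pd_t\quad(s,t\text{ not adjacent}),\qquad
\pd_s\pd_t\pd_s\quad(s,t\text{ adjacent}).
\end{equation}
The explicit formulas for path classes below are all checked by applying the
operators $\pd_s$. As usual, $e_d$ and $h_d$ are the elementary and complete
symmetric polynomials.

\subsection{Reflections fixing a path class}

We call $(\om_s,\beta)$ the \textbf{level} of the root $\beta$ at $s$. The roots
of a given nonzero level form one $W_{S\setminus s}$-orbit \cite[Lemma 1]{ABS}.

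\begin{lemma}\label{L:orth}
Let $C\subseteq S$ be connected. Let $\alpha,\beta\in\Phi\setminus\Phi_C$ be
roots, neither of which is orthogonal to $\Phi_C$, with
$\alpha\notin\pm W_C\beta$. Then some root in $W_C\beta$ is orthogonal to
$\alpha$.
\end{lemma}
\begin{proof}
On $W_C\beta$ the function $(\alpha,\cdot)$ takes values in $\{-1,0,1\}$. It
changes by at most one under a simple reflection, and it is not constant
because $W_C$ acts irreducibly on the span of $\Phi_C$.
\end{proof}

In type $D_n$ we call the paths $(1,2,\dots,s)$ with $2\le s\le n-2$
\textbf{monomial}.

\begin{lemma}\label{L:stab}
Let $p$ be a path ending at $s$ which is not monomial. If $s_\beta$ fixes
$\xi_p$, then $(\om_s,\beta)=0$ or $\beta=\pm\om_s$.
\end{lemma}
\begin{proof}
We use induction on the length of $p$. If $p=(s)$ then $(\om_s,\beta)=0$.
Otherwise, suppose that $\beta\ne\om_s$ has level $k>0$. All roots of level $k$
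fix $\xi_p$, and $\alpha_s$ does not, so $k\ge2$. The root $\beta$ is not
orthogonal to $\Phi_{S\setminus s}$, so by Lemma \ref{L:orth} we may assume that
$\beta\perp\alpha_s$. Then $s_\beta$ fixes $\pd_s\xi_p=\xi_{p^\flat}$. Let $r$ be
the last vertex of $p^\flat$. The level of $\beta$ at $r$ is positive, since
otherwise $(\beta,\alpha_r)\le-2$. So $p^\flat$ has at least two vertices, and by
induction either $p^\flat$ is monomial or $\beta=\om_r$. In the second case $r$
is not a leaf, so the type is $D_n$ and $r=2$. In both cases the existence of a
root of level $k\ge2$ at $s$ forces $p$ to be monomial.
\end{proof}

\subsection{The relations of lowest degree}

Suppose that $U\ne0$ is spanned by the classes of a tame set of $d$-paths, and
also by the classes of a tame set of $d$-paths for a second base. Let $T$ be
the set of last vertices of the first set. Then $U=\bigoplus_{s\in T}U_s$,
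where $U_s$ is spanned by the paths ending at $s$, and is the space of
$W_{S\setminus s}$-invariants in $U$. Define $T'$ and $U'_j$ in the same way. If
$\om_s=\pm\om'_j$ then $U_s=U'_j$, so $s\in T$ if and only if $j\in T'$.

\begin{lemma}\label{L:lowest}
If $d\ge3$, then either
\begin{enumerate}[(a)]
\item $\om_s=\pm\om'_j$ for some $s\in T$ and $j\in T'$, or
\item the type is $D_n$ and each of the two sets is a single monomial path.
\end{enumerate}
In type $A$, (a) also holds for $d=2$ if no two vertices of $T$ are adjacent.
\end{lemma}

\begin{proof}[Proof in type $A_{n-1}$]
Write $\alpha_i=x_i-x_{i+1}$ and $x_A=\{x_i:i\in A\}$. The path classes are
$h_d(x_1,\dots,x_s)$ and $e_d(x_1,\dots,x_s)=\pm h_d(x_{s+1},\dots,x_n)$. So a
primed path class in $U$ is $\pm h_d(x_A)$ with $1\le|A|\le n-d$, and its weight
is $\pm\sum_{i\in A}x_i$. We have
$\pd_{x_a-x_b}h_d(x_A)=h_{d-1}(x_{A\cup b})$ for $a\in A$ and $b\notin A$, and
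$h_k(x_A)\ne0$ when $|A|+k\le n$. By \eqref{E:tests}, there are no two
orthogonal simple roots which both separate $A$ from its complement. Hence $A$
is an initial or final segment, which gives (a), or $A=\{i\}$ with $1<i<n$.
In the last case $i-1,i\in T$. If $d\ge3$, the same test applied to
$\pd_{i-1}x_i^d$ and $\pd_ix_i^d$ shows that $\{i-1,i\}$ and $\{i,i+1\}$ are
initial or final. Then $n=3$, contradicting $n>d$.
\end{proof}

\begin{proof}[Proof in type $D_n$]
Write $\alpha_i=x_i-x_{i+1}$ and $\alpha_n=x_{n-1}+x_n$. The primed coordinates
$y_i$ are a signed permutation of the $x_i$. Up to $x_n\mapsto-x_n$, the path
classes are as follows, where $s\le n-2$.
\[
\begin{array}{ll}
(s-d+1,\dots,s) & e_d(x_1,\dots,x_s)\\[2pt]
(s+d-1,\dots,s),\quad s+d<n & h_d(x_1,\dots,x_s)\\[2pt]
(n-1,n-2,\dots,s),\quad s+d=n\qquad &
   \frac12\bigl(h_d(x_1,\dots,x_s)\pm x_{s+1}\cdots x_n\bigr)\\[2pt]
(n-d,\dots,n-2,n) & \frac12e_d(x_1,\dots,x_n)\\[2pt]
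(n-1,n-2,n) & \om_n^3-\frac12e_3(x_1,\dots,x_n)
\end{array}
\]
Call the paths in the second and third rows \emph{outward}.

\emph{Case 1: $d=n-1$.} Every path joins two leaves, and the largest leaf in
the order is not in $T$. So $|T|\le2$. By Lemma \ref{L:stab}, the roots fixing
$U$ pointwise are those of $\Phi_{S\setminus T}$, so the weights $\om_s$
($s\in T$) and $\om'_j$ ($j\in T'$) have the same span. If this is a line, we are
done. If it is a plane, it contains only three pairs $\pm\lambda$ of conjugates
of minuscule weights, and each base uses two of them. So (a) holds.

\emph{Case 2: $d\le n-2$, and some path ends at a vertex greater than $d$.} By
symmetry we may assume that it is primed. Let $f$ be its class and $\lambda$ its
weight. Then $\lambda$ is a multiple of $\sum_i\epsilon_ix_i$ with
$\epsilon_i\in\{0,\pm1\}$, and $A=\{i:\epsilon_i\ne0\}$ has more than $d$
elements. Pass to the quotient
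\[
H/(x_1^2,\dots,x_n^2)=\Q[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2,\ x_1\cdots x_n),
\]
whose monomials of degree $d$ are indexed by $d$-sets $O$. By the table, the
coefficient of $O$ in an element of $U$ depends only on $\max O$, except
possibly for $O=\{n-d+1,\dots,n\}$. The image of $f$ is a nonzero multiple of
$e_d(\epsilon_1x_1,\dots,\epsilon_nx_n)$, plus possibly a multiple of
$\prod_{i\notin A}x_i$.

Let $m=\max A$, and suppose that $\epsilon_a\ne\epsilon_b$ with $a,b<m$. Choose
$a\notin A$ if possible. For each $(d-2)$-set $O\subseteq A\setminus\{a,b,m\}$,
the sets $O\cup\{a,m\}$ and $O\cup\{b,m\}$ have different coefficients in $f$.
There is at least one such $O$, and there are at least two if $m=n$. This is a
contradiction. So $\lambda$ is a multiple of $x_1+\dots+x_{m-1}\pm x_m$. Thus (a)
holds unless $m\le n-2$ and
\[
\lambda=y_1+\dots+y_m=\epsilon(x_1+\dots+x_{m-1}-x_m),\qquad \epsilon=\pm1.
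\]
In that event $m-1,m\in T$ by Lemma \ref{L:stab}. Exchanging the bases and
applying the argument to a path class in $U_m$ gives
$\om_m=\pm(\lambda-2y_m)$. Since $m\ge4$, this forces $y_m=-\epsilon x_m$. Hence
$\om'_{m-1}=\epsilon\om_{m-1}$, and (a) holds.

\emph{Case 3: $d\le n-2$, and all paths end at vertices at most $d$.} Each path
is outward or monomial. Unless (b) holds, we may assume that there is an
unprimed outward path. Let $m=\max T$. The monomial path collides with every
outward path ending at a vertex less than $d$, so $m\le n-d$. The monomials of
degree $d$ in $x_1,\dots,x_m$ are linearly independent in $H$, as one sees by
restricting to $A_{n-1}$. They are independent of $x_{m+1}\cdots x_n$, which is
odd in $x_n$. The space $U$ lies in the span of all these monomials.

An outward class is not a multiple of $y_1\cdots y_d$. Indeed, $x_1^d$ vanishes
in the quotient of Case 2, and the other outward classes are not eigenvectors
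for changing the signs of $x_1$ and $x_n$. So there is also a primed outward
path. Define $f$, $\lambda$, $\epsilon_i$ and $A$ for it as before. The class $f$
is fixed by the subsystem $D_{n-m}$ on the last coordinates, which is
irreducible of rank at least three. Lemma \ref{L:stab} gives
$A\subseteq\{1,\dots,m\}$, so we may compare coefficients. Let $k=\max A$. For
$i<k$, the monomials $x_k^d$ and $x_ix_k^{d-1}$ have equal coefficients in every
element of $U$. Hence $\epsilon_i=\epsilon_k$, and $\lambda=\pm\om_k$.
\end{proof}

\begin{proof}[Proof in type $E_n$]
The diagram is the chain $1,3,4,\dots,n$, with $2$ joined to $4$. In degrees at
most four, the only relations in $H$ are the multiples of the invariant
quadratic form. So a nonzero polynomial of such a degree in fewer than $n$
linear forms is nonzero in $H$.

We use induction on $|T|$. By Lemma \ref{L:stab}, the roots fixing $U$ pointwise
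are those of $\Phi_{S\setminus T}$, except that if $T=\{s\}$ and $\om_s$ is a root,
then $\pm\om_s$ may be added as the unique component of type $A_1$. This proves
(a) when $|T|=1$ or $|T'|=1$. Otherwise it shows that
$\Phi_0:=\Phi_{S\setminus T}=\Phi'_{S\setminus T'}$.

\emph{Step 1: (a) holds if $\lambda^d\in U$, where $d\le5$ and $\lambda$ is the
primed fundamental weight of a leaf.}

We use the following observation. Let $\pd$ be a product of $k\le3$ simple
divided differences, whose roots span a space not containing $\lambda$. If the
number $\pd\lambda^k$ is nonzero, then $\pd\lambda^d\ne0$. To see this, expand in
powers of the component of $\lambda$ orthogonal to that space.

Suppose that $\lambda$ pairs nontrivially with two orthogonal simple roots
$\beta$ and $\gamma$. We may assume that $\lambda\notin\Span(\beta,\gamma)$.
Indeed, otherwise there is a simple root adjacent to just one of them, say
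$\beta$, and we use it in place of $\beta$. Now
$\pd_\beta\pd_\gamma\lambda^2\ne0$, contradicting \eqref{E:tests}.

So either $\lambda=\pm\om_s$, or $\lambda=a\om_\beta+b\om_\gamma$ with $ab\ne0$ and
$\beta,\gamma$ adjacent. In the second case we may assume that $\beta$ has
another neighbour $\eta$. We have
\[
\pd_\beta\pd_\gamma\pd_\beta\lambda^3=3ab(a+b),\qquad
\pd_\gamma\pd_\eta\pd_\beta\lambda^3=a^2(2a+3b).
\]
Both operators kill $U$, and the two numbers do not both vanish. So
$\lambda\in\Span(\eta,\beta,\gamma)$. Since $\lambda$ is orthogonal to every simple
root other than $\beta$ and $\gamma$, it is $\pm(\eta+2\beta)$ or $\pm\gamma$. The
first has squared length $6$, which is not true of the weight of any leaf. In
the second case, $\pd_\eta\pd_\beta\gamma^d=
h_{d-2}(\gamma,\gamma+\beta,\gamma+\beta+\eta)$. Its derivative in the direction
$\gamma$ is positive where $\gamma=0$ and $\beta,\eta>0$. So it is not killed by
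$\pd_\gamma$, again a contradiction.

\emph{Step 2: (a) holds if some $j\in T'$ with $\dim U'_j=1$ has a neighbour
outside $T'$.}

The root $\beta=\alpha'_j$ is not orthogonal to some component $\Phi_C$ of
$\Phi_0$. So its unprimed support contains a neighbour $s\in T$ of $C$. If
$\beta\in\Span(\Phi_0,\alpha_s)$, then $\bigoplus_{t\ne s}U_t=\bigoplus_{i\ne j}U'_i$,
both being the invariants of the same reflection group, and we conclude by
induction. So assume otherwise. Moving the second base by an element of $W_C$
changes neither the path classes in $U$ nor their weights. Hence by Lemma
\ref{L:orth} we may assume that $\beta\perp\alpha_s$.

By Lemma \ref{L:stab}, $\pd_\beta$ does not kill $\bigoplus_{t\ne s}U_t$. Its kernel
on $U$ is a hyperplane, so $U$ is spanned by the kernels of the commuting
operators $\pd_s$ and $\pd_\beta$. Thus $\pd_\beta\pd_sU=0$. Take a path $p$ with
$\xi_p\in U_s$, and let $r$ be its penultimate vertex, which is not a leaf. Then
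$s_\beta$ fixes $\xi_{p^\flat}$, so $\beta$ has level zero at $r$. Its level at $s$
is therefore $\pm1$. Since $\beta\perp\alpha_s$, its support contains the vertex
$4$. So $p^\flat$ lies on an arm of the diagram, and $p$ runs towards $4$.

Write $\beta=\pm g\alpha_s$, where $g$ is generated by the support of $\beta$ with
$s$ removed. Then $g$ fixes $\xi_p$ and $\xi_{p^\flat}$, so
$\pd_\beta\xi_p=\pm\xi_{p^\flat}$. But $\pd_\beta U$ is spanned by a single primed
path class. Lemma \ref{L:stab} gives $\om_r=\pm\om'_i$ for some $i$. If $r\in T$ we
are done, so suppose that $r\notin T$.

Let $R\subseteq H$ be the ring of $W_{S\setminus r}$-invariants. The space
$R+P\cdot R$ is the common kernel of the $\pd_t\pd_{t'}$ with $t,t'\ne r$, so it is
spanned by Schubert classes. Since $\om_r=\pm\om'_i$, it is also spanned by primed
Schubert classes. It meets $U$ in the span of the paths with penultimate vertex
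$r$. Any such path other than $p$ would collide with $p$. So $\xi_p$ is a multiple
of a primed path class, and (a) follows from Lemma \ref{L:stab}.

\emph{Step 3: the remaining configurations.}

Suppose that Steps 1 and 2 do not apply, even after exchanging the bases. Let
$M=\{s:\dim U_s\ge2\}$. Then $T\setminus M$ is a union of connected components of
$S\setminus M$. Tameness gives $T\ne S$, so $M\ne\emptyset$. By Chevalley's formula,
if a leaf $l$ has distance at least $d-2$ from the vertex $4$, then $\om_l^d$ is
the sum of the classes of all $d$-paths ending at $l$. The following table lists
the vertices of $E_8$ at which several $d$-paths end, with those paths.
\[
\begin{array}{c|l}
d=3& 2:342,542;\quad 3:243,543;\quad 4:134,654;\quad
     5:245,345,765;\quad 6:456,876\\
d=4& 1:2431,5431;\quad 2:1342,6542;\quad 5:1345,8765;\quad 6:2456,3456\\
d=5,6& d+2:\ \text{the paths starting at $2$ and at $3$}
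\end{array}
\]
If $d\ge5$, no path ends at $5$. Since $|T|\ge2$, we get $d=5$ and $T=\{7,8\}$, so
Step 1 applies.

Let $d=4$. By Step 1, $1\notin M$. If $6\in M$, then collisions exclude $6542$,
$6543$ and $8765$. So $T=\{6,\dots,n\}$ with $n\ge7$, and Step 1 applies. Also
$M\ne\{2\}$, since $|T|\ge2$. Hence $5\in M$. Collisions then give $3,6\notin T$, so
$T=M=\{2,5\}$.

Let $d=3$. By Step 1, $1,n\notin T$ and $2\notin M$. Collisions show that $M$ is a
singleton, $\{3,5\}$ or $\{5,6\}$, and that $4\notin T$ when $M=\{3,5\}$. So $(T,M)$
is one of
\[
(\{2,4\},\{4\}),\qquad(\{5,6\},\{5,6\}),\qquad(\{3,5\},\{3,5\}).
\]
These four configurations are distinguished by $d$, $\dim U$ and the type of
$\Phi_0$. So the two bases give the same one.

\emph{Step 4: (a) holds in the four configurations.}

For an arm $i_1,i_2,\dots$, read from its leaf, put $y_1=\om'_{i_1}$ and
$y_k=\om'_{i_k}-\om'_{i_{k-1}}$. In each case we choose $f\in U$ as follows.
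\[
\begin{array}{ll}
T=\{2,4\}:\ f=\xi'_{134}=y_1y_2y_3, &
T=\{5,6\}:\ f=\xi'_{876}=y_1y_2y_3,\\[2pt]
T=\{3,5\}:\ f=\xi'_{243}+\xi'_{543}=h_3(y_1,y_2),\quad &
T=\{2,5\}:\ f=\xi'_{8765}=y_1y_2y_3y_4 .
\end{array}
\]
The weight $\lambda$ of $f$ is the sum of the $y_i$ that occur, and their
differences lie in $\Phi_0$. So for a root $\gamma\notin\Phi_0$ the integers
$(y_i,\gamma)$ differ by at most one, and weakly have the sign of
$(\lambda,\gamma)$. Write $T=\{s<t\}$ and $\lambda=a\om_s+b\om_t$. Since $\lambda$ is
conjugate to a fundamental weight, $a$ and $b$ are coprime, and either (a) holds
or $ab<0$. Suppose that $ab<0$.

Let $T=\{2,4\}$ or $\{5,6\}$. The projections of the $y_i$ to the plane of
$\Phi_T=A_2$ lie in one closed chamber. By \eqref{E:tests}, their product on the
flag variety of $A_2$ is zero. So they lie on a common wall, or one of them is
zero. Accordingly $a+b=0$ or $|a|,|b|\le2$. Thus $\pm(a,b)$ is $(1,-1)$, $(1,-2)$
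or $(2,-1)$. For $T=\{5,6\}$ we have $n=8$ and $|\lambda|^2=20a^2+30ab+12b^2$. The
three values are $2$, $8$ and $32$, whereas $|\om_6|^2=12$. For $T=\{2,4\}$ the three
vectors are, up to sign, $s_2\om_2$, $\om_4+s_2\om_2$ and $\alpha_2$. The second is
longer than $\om_4$ and the others are shorter. Both cases are impossible.

Let $T=\{3,5\}$. Then $y_1-y_2=\pm\alpha_1$, as $\Phi_0$ has only one component of
type $A_1$. The mixed derivative of $f$ in the directions $\alpha_3$ and $\alpha_5$
is a nonzero combination of $y_1$ and $y_2$. It is therefore orthogonal to
$\alpha_4$ and $\alpha_6$, and so does not lie in $\Span(\alpha_3,\alpha_5)$. This
says that $\pd_3\pd_5f\ne0$, contradicting \eqref{E:tests}.

Let $T=\{2,5\}$, and put $a_i=|(y_i,\alpha_2)|$ and $b_i=|(y_i,\alpha_5)|$. The
differences of the $y_i$ span $\Phi_{\{6,7,8\}}$ or $\Phi_{\{1,3,4\}}$. Accordingly
$a_i$ or $a_i+b_i$ is a nonzero constant. Hence $\prod_i(a_iX+b_iY)$ is nonzero,
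and the exponents of $X$ occurring in it form an interval. Since
$\pd_2\pd_5f=0$, none of them is odd. As $ab\ne0$, the product is a multiple of
$X^2Y^2$. This gives $|a|=|b|=2$, a contradiction.
\end{proof}

\subsection{Monomial paths}

The class $x_1\cdots x_d$ does not determine its weight, so case (b) of Lemma
\ref{L:lowest} requires relations of higher degree. In type $D_n$, let
$\pi_\lambda\in H$ be the derivative of the invariant $x_1\cdots x_n$ in the
direction $\lambda$. The map $\lambda\mapsto\pi_\lambda$ is $W$-equivariant.

\begin{lemma}\label{L:pf}
Let $\mcF$ be a set of paths in type $D_n$. Then
$\{\lambda:\pi_\lambda\in I(\mcF)\}=\Span\{\om_i:i\in\Sigma\}$ for a set
$\Sigma\subseteq S$ with the following properties.
\begin{enumerate}[(a)]
\item If the path from $1$ to $i$ lies in $\mcF$, then $i\in\Sigma$.
\item Let $i\le n-2$ and $l\in\{n-1,n\}$. If neither the path from $1$ to $i$ nor
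the path from $l$ to $i$ contains a member of $\mcF$, then $i\notin\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\pi_{\om_i}$ involves only those $\xi_v$ with $D_R(v)=\{i\}$, which gives
the first assertion. It restricts to zero on $S\setminus1$, so (a) follows from
Lemma \ref{L:walk}. For (b) we may take $l=n-1$. The restriction of $\pi_{\om_i}$ to
$A_{n-1}$ is $\pm(x_1^{n-1}+\dots+x_i^{n-1})$. By the Murnaghan--Nakayama rule this
is $\pm\xi_v$ for the hook $v=s_1\cdots s_{i-1}\,s_{n-1}\cdots s_i$. Every path below
$v$ is contained in one of the two paths in (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weight}]
Apply Lemma \ref{L:lowest} to the part of lowest degree of $I=I(\mcF)$. We may
assume case (b), so that $y_1,\dots,y_d$ is a signed permutation of
$x_1,\dots,x_d$. No member of $\mcF$ ends at a vertex less than $d$, since it would
be shorter than $(1,\dots,d)$ or collide with it. So $I$ is stable under
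permutations of $x_1,\dots,x_d$, and likewise of $y_1,\dots,y_d$. Suppose that
$\om'_d\ne\pm\om_d$. Moving the bases by such permutations, we may assume that
$y_1=x_1$ and $y_2=-x_2$.

By Lemma \ref{L:pf}(a), $\pi_{\om'_d}\in I$. As $\om'_d\in\Span(\om_1,\dots,\om_d)$,
some $i<d$ lies in $\Sigma$. By Lemma \ref{L:pf}(b), both $(n-1)$-paths ending at
$1$ contain members of $\mcF$, so $x_1^{n-1}\in I$. Let $k\le n-2$ be maximal with
$x_1^k\notin I$. Each $(k+1)$-path ending at $1$ contains a member of $\mcF$, which
avoids the vertices $1$ and $2$. Hence $k\ge4$ and $h_k(x_1,x_2)\in I$. The same
reasoning for the second base gives $h_k(x_1,-x_2)\in I$.

Restrict to $A_{n-1}$ and expand $h_k(x_1,-x_2)$ in Schubert polynomials. Comparing
the coefficients of $x_2^k$ and $x_1x_2^{k-1}$ shows that the Schur polynomial
$s_{(k-1,1)}(x_1,x_2)$ occurs with coefficient $\pm2$. It represents $\xi_v$ for
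$v=s_1s_k\cdots s_2$. Every path below $v$ is contained in $(1,2)$ or in
$(k,\dots,2)$, and none of these is in $\mcF$ since $x_1^k\notin I$. So $\xi_v\notin I$,
a contradiction.
\end{proof}

\section{Isomorphisms induced by the Weyl group}\label{S:weyl}

We now pass from one fundamental weight to all the relevant ones.

\begin{prop}\label{P:weyl}
Let $X(w)$ and $X(w')$ be smooth with $S(w)=S(w')=S$, and let $J=D_R(w)$. Suppose
that $u\in W$ satisfies $uI_w=I_{w'}$, and maps the set
$\{\pm\om_s: s\text{ a tail of }w\}$ onto the corresponding set for $w'$. Then
either $u\in W_J$ and $w'=w$, or $u\in w_0W_J$ and $w'=w_0ww_0$.
\end{prop}

The main tool compares neighbouring fibres of the projection to a partial flag
variety. Let $C$ be a connected component of $K\subseteq S$. Write $\bom_r$ for the
fundamental weights of $\Phi_C$, viewed in the span of $\Phi_C$. For $z\in W^K$ put
\[
N_z=\Span\{\xi_v: v\in W_C,\ zv\not\le w\}\subseteq H_C,
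\]
and define $N'_z$ from $w'$ in the same way. For $r\in C$, let $\delta_r$ be the
operator on $H_C$ sending $\xi_v$ to $\xi_{rv}$ if $rv<v$, and to zero otherwise.

\begin{lemma}\label{L:twist}
Let $u\in W_K$ satisfy $uI_w=I_{w'}$, and let $u_C$ be its factor in $W_C$. Then:
\begin{enumerate}[(a)]
\item $u_CN_z=N'_z$ for every $z\in W^K$.
\item Let $\hat z=zs_\beta\in W^K$ cover $z$, where $\beta>0$, and put
$\delta=\sum_r(\bom_r,\beta)\delta_r$. Then $u_C\delta f-\delta u_Cf\in N'_{\hat z}$
for every $f\in N_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an upper set $Z\subseteq W^K$, consider the span of the $\xi_{yv}$ with $y\in Z$
and $v\in W_C$. It is stable under multiplication by the $\bom_r$ and under the
$\pd_r$ for $r\in C$. So it is stable under $W_C$, and $u$ acts on it as $u_C$. Let
$E$ be the subquotient with basis $\{\xi_{zv},\xi_{\hat zv}:v\in W_C\}$.

A nonconstant homogeneous $W_C$-invariant polynomial in the $\bom_r$ has degree at
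least two. Its product with $\xi_z$ or $\xi_{\hat z}$ is $W_K$-invariant, and
therefore vanishes in $E$. So $(f,g)\mapsto f\xi_z+g\xi_{\hat z}$ defines a map
$H_C\oplus H_C\to E$, which commutes with the $\pd_r$ and with $W_C$. For
$\xi_v\in H_C$ we claim that
\[
\xi_v\cdot\xi_{\hat z}=\xi_{\hat zv},\qquad
\xi_v\cdot\xi_z=\xi_{zv}+(\delta\xi_v)\cdot\xi_{\hat z}\qquad\text{in }E.
\]
For $\ell(v)\le1$ this is Chevalley's formula. The general case follows by
induction, because $\delta$ commutes with the $\pd_r$, and the common kernel of the
$\pd_r$ on $E$ is spanned by $\xi_z$ and $\xi_{\hat z}$. Thus $E\cong H_C\oplus H_C$,
and the subspace induced by $I_w$ is
$\{(f,g): f\in N_z,\ g+\delta f\in N_{\hat z}\}$. Applying $u$ to $(f,-\delta f)$
gives (b). The subquotient for $z$ alone gives (a).
\end{proof}

\begin{cor}\label{C:sign}
In the situation of Lemma \ref{L:twist}(b), let $q$ be a path in $C$ from $r$ to
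$s$ with $\xi_q\in N_z$. Let $*$ denote conjugation by the longest element of
$W_C$. If $u_C\bom_s$ is antidominant, then $\xi_{q^*}\in N'_z$, and
\[
(\bom_r+\bom_{r^*},\beta)=0\qquad\text{or}\qquad \hat z\,(q^*)^\sharp\not\le w'.
\]
\end{cor}
\begin{proof}
The classes $\xi_q$ and $\xi_{q^\sharp}$ are fixed by $W_{C\setminus s}$, so $u_C$ acts
on them as the longest element does. Their degrees have opposite parity, so
$u_C\delta\xi_q-\delta u_C\xi_q=\pm(\bom_r+\bom_{r^*},\beta)\,\xi_{(q^*)^\sharp}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weyl}]
We may assume that $w\ne w_0$. If there are no arrows, Proposition \ref{P:weight}
shows that some $u\om_s$ is dominant or antidominant. If there are arrows, this
holds for every tail $s$, and with a common sign, because fundamental weights have
positive inner products. Replacing $(u,w')$ by $(w_0u,w_0w'w_0)$ if necessary, we
get $u\in W_K$ for a proper subset $K$ of $S$ containing no tail of $w$ or $w'$. We
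must show that $u\in W_J$. As $W_J$ preserves $I_w$, we may change $u$ within $uW_J$
so that $K$ is minimal.

Suppose that $K$ has a component $C$. By minimality, $C\not\subseteq J$, and
\begin{equation}\label{E:min}
u_C\text{ fixes no nonzero dominant weight of }\Phi_C.
\end{equation}
So some forbidden path $p$ of $w$ ends in $C$, and all such paths have at least
three vertices. Write $p=zq$, where $q$ is the part of $p$ in $C$. Then $z\in W^K$.
Call $p$ \emph{inner} if $z=\id$, and \emph{entering} otherwise.

Let $d$ be the least length of a forbidden path ending in $C$. Suppose that
$z\in W^K$ and $v\in W_C$ satisfy $z\le w$ and $zv\not\le w$. Then $zv$ lies above a
forbidden path ending in $C$. Hence
\begin{equation}\label{E:short}
\ell(z)+\ell(v)\ge d,\quad\text{with equality only if $zv$ is a forbidden path.}
\end{equation}
By Lemma \ref{L:twist}(a), the number $d$, and the set of $z$ that occur in the
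paths of length $d$, are the same for $w'$. We call $C$ a \emph{fork} if $S$ is of
type $D_n$ and, for some standard numbering, $C=\{k+1,\dots,n\}$ with $|C|\ge3$.

\emph{Case 1: there is an inner path, and either no path of length $d$ is
entering, or $C$ is a fork with $|C|\ge4$.}

Apply Proposition \ref{P:weight} to $N_{\id}$. By \eqref{E:min}, there is a shortest
inner path $q$ ending at a vertex $s$ with $u_C\bom_s$ antidominant. Then $q^*$ is a
shortest inner path of $w'$. Let $t\notin K$ be adjacent to a vertex $j\in C$, and
take $z=\id$ and $\hat z=t$. All the numbers $(\bom_r,\alpha_t)$ are negative, so
Corollary \ref{C:sign} gives $t(q^*)^\sharp\not\le w'$. If no path of length $d$ is
entering, this contradicts \eqref{E:short}. In the fork case, a forbidden path below
$t(q^*)^\sharp$ must begin with $t,j$. Since $j$ is a leaf of $C$ and lies on
$(q^*)^\sharp$, it is the last vertex of $q^*$. So $(t,j)$ is forbidden, although $K$
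contains no tail.

\emph{Case 2: some path $p=zq$ of length $d$ is entering, and $C$ is not a fork.}

Let $t$ be the last vertex of $z$, let $j$ be the first vertex of $q$, and let
$m=\ell(q)$. By \eqref{E:short}, the parts $U\subseteq N_z$ and $U'\subseteq N'_z$ of
lowest degree are each spanned by one or two $m$-paths starting at $j$.

We choose a cover $\hat z=zs_\beta$ in $W^K$ with $(\bom_j,\beta)\ne0$. If $C$ has a
neighbour $t_1\ne t$, take $\hat z=zt_1$ and $\beta=\alpha_{t_1}$. Otherwise take
$\hat z=jz$ and $\beta=\alpha_j+\alpha_t$, so that $(\bom_j,\beta)=1-|\bom_j|^2$. The
weight $\bom_j$ is minuscule, being the projection of $-\alpha_t$. It has length one
only if it is the vector weight of $D_{|C|}$, where $D_3=A_3$ and we allow triality.
In that case $C$ would be a fork.

The only paths below $\hat z$ are single vertices, subpaths of $z$, and possibly
$(j,t)$. The last of these collides with $p$, so $\hat z\le w$. Moreover $\hat zv$ is
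not a path for any $v\ne\id$ in $W_C$. By \eqref{E:short}, $N_{\hat z}$ vanishes in
degree $m-1$, and hence so does $N'_{\hat z}$. Lemma \ref{L:twist} now shows that $u_C$
maps $U$ onto $U'$ and $\delta_jU$ onto $\delta_jU'$.

We claim that some path in $U$ ends at a vertex $s$ with $u_C\bom_s$ dominant or
antidominant. This is clear from $U$ if $m=1$, and from $\delta_jU$ if $m=2$ and
$\dim U=1$. If $m=2$ and $\dim U=2$, then $j$ is the branch vertex of $S$, so $C$ has
type $A$ and the last assertion of Lemma \ref{L:lowest} applies. If $m\ge3$, Lemma
\ref{L:lowest} proves the claim unless $U$ and $U'$ are monomial. In that case we
apply Lemma \ref{L:stab} to the path $(2,\dots,m)$, whose class spans $\delta_jU$.

By \eqref{E:min}, $u_C\bom_s$ is antidominant. In Corollary \ref{C:sign} we have
$r=r^*=j$, since all paths in $U'$ start at $j$. Both alternatives of the corollary
have been excluded, so we have a contradiction.

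\emph{Case 3: $C$ is a fork, there is an entering path, and either $|C|=3$ or there
is no inner path.}

Let $z=(a,\dots,k)$ be the shortest path of this form with $N_z\ne N_{\id}$. By Lemma
\ref{L:twist}(a), both $w$ and $w'$ have a forbidden path which starts at $a$ and
ends in $C$. Restrict to $L=\{a,\dots,n\}$, which has type $D$. Let $\Sigma$ and
$\Sigma'$ be the sets given by Lemma \ref{L:pf} for the forbidden paths of $w$ and
$w'$ inside $L$. They are nonempty by part (a) of that lemma.

We claim that they lie in $C$. Let $p$ be the entering path from $a$, and choose
$l\in\{n-1,n\}$ so that $p$ lies on the path from $a$ to $l$. Let $a\le i\le k$. The
path $(a,\dots,i)$ is a proper part of $p$. A forbidden subpath of the path from $l$
to $i$ would either collide with $p$ or be inner. The second possibility is excluded
by hypothesis, or because only two vertices are available when $|C|=3$. So
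$i\notin\Sigma$, and similarly $i\notin\Sigma'$.

In the rest of this case, $\om_i$ denotes a fundamental weight of $L$. For $i\in\Sigma$,
lift $\pi_{\om_i}$ to $H$ using the same combination of Schubert classes. The lift lies
in $I_w$ and is fixed by $W_{K\setminus C}$, so $u_C$ maps it into $I_{w'}$. Restricting to
$L$, and arguing symmetrically, we see that $u_C$ maps $\Span\{\om_i:i\in\Sigma\}$ onto
$\Span\{\om_i:i\in\Sigma'\}$. So it maps $\Phi_{L\setminus\Sigma}$ onto
$\Phi_{L\setminus\Sigma'}$, preserving levels at $k$. Sum the roots of positive level at
$k$ in each of these two systems, and project to the span of $\Phi_C$. We obtain two
nonzero antidominant weights, and $u_C$ maps one to the other. They are therefore equal,
contradicting \eqref{E:min}.

The three cases are exhaustive, so $K=\emptyset$.
\end{proof}

\section{Quadratic relations in the cohomology ring}\label{S:quad}

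It remains to bring an arbitrary isomorphism into the form required by Proposition
\ref{P:weyl}. The diagram may now be disconnected. We have $P=H^2(X(w);\Z)$. Let
$V=H_2(X(w);\Z)$, with basis $\{h_s\}$ dual to $\{\om_s\}$. For $K\subseteq S$, let
$P_K$ and $V_K$ be the spans of the basis elements indexed by $K$.

A \textbf{quadric} will mean an element of the kernel of
$\Sym^2(P\otimes\Q)\to H^4(X(w);\Q)$, regarded as a quadratic form $Q$ on $V$. We write
$Q(\cdot,\cdot)$ for its polar form. By Chevalley's formula, the quadrics have a basis
indexed by the blocks $B$:
\[
Q_B=\sum_{t\in B}\om_t^2-\sum_{\substack{\{s,t\}\subseteq B\\ \text{an edge}}}\om_s\om_t
-\sum_{s\to t\in B}\om_s\om_t .
\]
Their sum $\kappa$ makes $V$ the root lattice, with simple roots $h_s$. Let $\In(B)$ be
the set of tails of arrows into $B$. A block is a \textbf{source} if no arrow enters it,
and a \textbf{sink} if no arrow leaves it.

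If $s\to t$, then every $s$ precedes every $t$ in a reduced word for $w$. So $w$ is a
product of elements $w_B\in W_B$, in any order compatible with the arrows, and $X(w)$ is
a tower of bundles with fibres $X(w_B)$. Topologically, the bundle for $B$ is associated
to a torus bundle with Chern classes $-\sum_{s\to t}\om_s$, for $t\in B$. Its rational
cohomology is obtained from the equivariant cohomology of $X(w_B)$ by base change. This
has two consequences. First, the ideal of relations is generated by polynomials each of
which involves only the variables in $B\cup\In(B)$, for a single block $B$. Second, if $L$
is a union of blocks which no arrow enters, then $P_L$ generates the cohomology of the
corresponding stage of the tower, which is a smooth Schubert variety with support $L$.

Now identify the rings and the lattices $P$ of two smooth Schubert varieties by an
isomorphism as in Theorem \ref{T:main}(4). We regard $\{\om_s\}$ and $\{\om'_s\}$ as two
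\textbf{presentations} of one ring. They have the same quadrics. If $V_K$ is a direct sum
of sublattices orthogonal for $\kappa$, then each root of $V_K$ lies in one summand. Hence:
\begin{equation}\label{E:split}
\parbox{0.8\textwidth}{if $V_K=V'_{K'}$, then the connected components of $K$ and of $K'$
span the same sublattices.}
\end{equation}

For a simple arrow $r\to t$ put $y_t=2\om_t-\om_r$, so that $y_t^2=\om_r^2$ in cohomology.
Classes of this kind are familiar from Bott manifolds \cite{CMM}. Simple arrows $r\to t$
and $r'\to t'$ of the two presentations form an \textbf{exchange pair} if
\[
\om_r=\pm y'_{t'}\qquad\text{and}\qquad\om'_{r'}=\pm y_t .
\]
Example \ref{Ex:swap} is the smallest instance. We show that exchange pairs are the only
obstruction, and that they can be removed.

\begin{lemma}\label{L:aligned}
If there is no exchange pair, then $\kappa=\kappa'$, and the set
$\{\pm\om_s:s\text{ a tail}\}$ is the same for both presentations.
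\end{lemma}
\begin{proof}
We use induction on the number of blocks, which is the dimension of the space of quadrics.
By \eqref{E:split} we may assume that both diagrams are connected. If there is one block,
then $\kappa$ and $\kappa'$ are proportional and both have minimum $1$. So assume that there
are at least two.

\emph{Step 1: there are sinks $B$ and $B'$ with $V_B=V'_{B'}$.}
Let $B'$ be a primed sink. The quadric $\kappa'-Q'_{B'}$ is positive semidefinite with kernel
$V'_{B'}$. Write it as $\sum a_BQ_B$, where necessarily $a_B\ge0$.

If $a_B=0$, then $V_B$ lies in the kernel, and the coefficient also vanishes for each block
receiving an arrow from $B$. So in this case $V_B\subseteq V'_{B'}$ for some sink $B$. The
quadrics whose kernel contains $V_B$ form a hyperplane with common kernel $V_B$, and likewise
for $V'_{B'}$. The two hyperplanes coincide, so $V_B=V'_{B'}$.

Otherwise all $a_B$ are positive. By the Perron--Frobenius theorem, the kernel is spanned by
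one vector $v$ with positive coordinates. So $B'=\{t'\}$, and every $Q_B(v,\cdot)$ is a
multiple of the primitive form $2\om'_{t'}-\sum_{s\to t'}\om'_s$. For a source $B_0$, the form
$Q_{B_0}(v,\cdot)$ is nonzero and supported on $B_0$. For a block $B$ which is not a source,
the support of $Q_B(v,\cdot)$ contains $\In(B)$ and lies in $B\cup\In(B)$. As the diagram is a
tree, there is a vertex $r\in B_0$ with $\In(B)=\{r\}$ for all $B\ne B_0$, and the primitive
form is $\pm\om_r$. If there were no common sink, the same would hold with the presentations
exchanged, and we would have an exchange pair.

\emph{Step 2: removing the sink.}
We have $P_{S\setminus B}=P'_{S'\setminus B'}$, and the lemma holds for the ring that this
lattice generates, which we call the base. The forms $Q_B$ and $Q'_{B'}$ agree on $V_B$, since
their restrictions are proportional with minimum $1$. So they differ by a quadric of the base.
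Completing the square along $V_B$ gives
\[
Q_B-Q'_{B'}=\Gamma'-\Gamma,\qquad
\Gamma=\tfrac12\Bigl|\sum_{s\to t\in B}\om_s\,\bom_t\Bigr|^2,
\]
where the $\bom_t$ are fundamental weights of the root lattice $V_B$, and $\Gamma'$ is defined
in the same way.

By \eqref{E:split}, the connected components of $S\setminus B$ and $S'\setminus B'$ correspond.
Each of them sends exactly one arrow $s\to t$ into $B$, and one arrow $s'\to t'$ into $B'$.
Quadrics of the base have no cross terms between components. So $\Gamma-\Gamma'$ is the sum,
over the components, of the quadrics
\[
\rho=c\,\om_s^2-c'\,(\om'_{s'})^2,\qquad c=\tfrac12|\bom_t|^2,\quad c'=\tfrac12|\bom'_{t'}|^2.
\]
It suffices to show that $\om_s=\pm\om'_{s'}$ and $c=c'$.

The forms $Q_B$ and $Q'_{B'}$ induce the same homomorphism $V/V_B\to V_B^*/V_B$. On our
component, this says that
\begin{equation}\label{E:cong}
\om_s(v)\,\bom_t\equiv\om'_{s'}(v)\,\bom'_{t'}\pmod{V_B}.
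\end{equation}
The weights $\bom_t$ and $\bom'_{t'}$ are minuscule, because the diagrams have finite type. So
their classes are nonzero, and $\om'_{s'}$ occurs in the primed expansion of $\om_s$. If
$\om_s=\pm\om'_{s'}$, then \eqref{E:cong} gives $c=c'$, since a minuscule weight is a shortest
vector in its class.

Suppose that $\om_s\ne\pm\om'_{s'}$. Cross terms of quadrics occur only along edges, so the
primed support of $\om_s$ is an edge $\{s',j\}$. The quadric $\rho$ is indefinite, is supported
on this edge, and has a nonzero cross term. So the edge is a simple arrow. Symmetrically,
$\om'_{s'}$ is supported on a simple arrow $\{s,i\}$, and the two edges span the same plane
in $P$.

If $j\to s'$, then the occurrence of $(\om'_j)^2$ in $\rho$ shows that $(\om'_j)^2$ is a quadric.
The plane then generates the cohomology of $\Sigma_1$. The classes $\om_s^2$ and $(\om'_{s'})^2$
are nonzero and positively proportional, so $i\to s$, and both $\om_s$ and $\om'_{s'}$ have
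self-intersection $1$. The form $X^2-Y^2$ has only one such integral vector up to sign, a
contradiction. Hence $s'\to j$, and symmetrically $s\to i$. Now $\rho$ is a combination of
$\om'_j(\om'_j-\om'_{s'})$ and $(\om'_{s'})^2$, which forces $\om_s=\pm y'_j$. Symmetrically
$\om'_{s'}=\pm y_i$. This is an exchange pair, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{L:swap}
If there is an exchange pair, then there is an automorphism $\tau$ of the rational cohomology
ring which preserves $P$, such that $\{\tau\om_s\}$ and $\{\om'_s\}$ have fewer exchange pairs.
\end{lemma}
\begin{proof}
Let $r\to t$ and $r'\to t'$ be the pair, and let $\Pi=P_{\{r,t\}}=P'_{\{r',t'\}}$. We may assume
that the diagrams are connected. By \eqref{E:split}, the components of $S\setminus\{r,t\}$ and
$S'\setminus\{r',t'\}$ correspond. Let $Z$ be a component attached to $r$, and let the
corresponding primed component be attached to $a\in\{r',t'\}$. Let $M_Z$ be the rational span of
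the forms $Q(v,\cdot)$, for all quadrics $Q$ and all $v\in V_Z$.

The intersection $M_Z\cap\Q\Pi$ lies in both $\Q\om_r$ and $\Q\om'_a$, so it is zero. Hence $M_Z$
is spanned by the forms $\kappa(h_z,\cdot)$ with $z\in Z$, and
\[
\om_z\in c_z\om_r+M_Z,\qquad c_z=(\bom_z,\bom_{z_0})>0 .
\]
Here $z_0\in Z$ is the neighbour of $r$, and the $\bom_z$ are the fundamental weights of $Z$. So the
projection of $P\cap(M_Z\oplus\Q\Pi)$ along $M_Z$ is $\Pi+\frac1m\Z\om_r$, where $m\ge2$ is the order
of the minuscule weight $\bom_{z_0}$ modulo the root lattice. By the second presentation, this
projection is also $\Pi+\frac1m\Z\om'_a$. Since $\om_r=\pm(2\om'_{t'}-\om'_{r'})$, we conclude that
$a=r'$ and $m=2$. By symmetry, the components attached to $r$ are exactly those attached to $r'$.

Let $R$ consist of $r$ and these components, and let $M=\bigoplus_ZM_Z$. Define $\tau$ to fix $M$ and
the $\om_s$ with $s\notin R$, and to send $\om_r$ to $y_t$. It is an involution. It preserves $P$,
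because $\tau\om_z=\om_z+2c_z(\om_t-\om_r)$ and $2c_z\in\Z$.

Let $A$ be the subring generated by $M$ and $\Pi$. It is the stage $R\cup\{t\}$ of the tower. By the
first presentation, $A$ is free with basis $1,y_t$ over the subring generated by $M$ and $\om_r$. By
the second, it is free with basis $1,\om_r$ over the subring generated by $M$ and $y_t$. In particular,
the signs of $y_t$ and $\om_r$ can be changed independently by automorphisms of $A$. It follows that
$A$ is free with basis $1,\om_r,y_t,\om_ry_t$ over the subring generated by $M$ and $\om_r^2=y_t^2$. So
$\tau$ is an automorphism of $A$. The relations contributed by the remaining blocks involve only the
$\om_s$ with $s\notin R$. Hence $\tau$ is an automorphism of the whole ring.

Finally we count exchange pairs. The arrows with tail outside $R$ are unaffected. No arrow with tail
$r$ is now in an exchange pair, since $\tau\om_r=\pm\om'_{r'}$ is not of the form $\pm y'_j$. There is
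no simple arrow $z\to b$ with $z$ in one of the components $Z$. Indeed, it would give
$\om_b=-Q_{\{b\}}(h_z,\cdot)\in M_Z$, which is false for every $b\in Z\cup\{r\}$. So the number of
exchange pairs has dropped.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:aut}]
The implication (1)$\Rightarrow$(2) is part of the main theorem of \cite{RS21}, and
(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Assume (4). The Poincar\'e polynomial of $X(w')$ is
palindromic, so $X(w')$ is rationally smooth by the Carrell--Peterson theorem \cite{Carrell}. In type
$ADE$ this implies that it is smooth \cite{CK}.

By Lemma \ref{L:swap} we may change the isomorphism so that there is no exchange pair. By
\eqref{E:split} it then suffices to treat connected diagrams. Lemma \ref{L:aligned} shows that
$\{h_s\}$ and $\{h'_s\}$ are two bases of one root system. Let $u\in W$ carry the second base to the
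first, and use it to identify $S'$ with $S$. Then $uI_w=I_{w'}$, and Lemma \ref{L:aligned} supplies the
remaining hypothesis of Proposition \ref{P:weyl}. Thus $w'=w$ or $w'=w_0ww_0$. Conjugation by $w_0$ is a
diagram automorphism, so (1) holds.

If $w$ has no simple arrow, then the isomorphism does not have to be changed. On each connected
component it is therefore a diagram isomorphism composed with an element of $W_J$ or of $w_0W_J$, where
$J=D_R(w)$. The element $w_0$ acts on $P$ as a diagram automorphism times $-1$, and complex conjugation
acts as $-1$. Finally, the integral cohomology is torsion free and is rationally generated by $P$, so
an isomorphism is determined by its action on $P$. This proves Theorem \ref{T:aut}.
\end{proof}

\end{document}
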